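\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{{\bf Harmonic currents for singular foliations\\ of higher dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dinh and Sibony asked what should replace directed $dd^c$-closed currents
for a singular holomorphic foliation whose leaves have dimension $p\geq 2$.
We propose the directed positive currents $T$ with
$dd^c(T\wedge\omega^{p-1})=0$, where $\omega$ is a K\"ahler form, and prove
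existence, ergodic and product theorems for them. We also find an
obstruction to the stronger equation $dd^cT=0$: on a projective manifold,
a non-closed solution without mass on the singular set produces a closed
positive current of bidimension $(p-1,p-1)$.
\end{abstract}

AMS: 37F75, 32U40, 37A30.

\section*{{\bf Introduction}}

Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$
and let $\F$ be a singular holomorphic foliation of dimension $p$ on $X$,
with $1\leq p\leq n-1$. Its tangent sheaf is supposed to be saturated, so
that its singular set $E$ has codimension at least $2$. We put
$X^\circ=X\setminus E$ and $dd^c=i\partial\overline\partial$. A local
holomorphic $1$-form is {\bf conormal} if it vanishes on the leaves. A
current $T$ is {\bf directed} if $T\wedge\alpha=0$ for every conormal form
$\alpha$. For a positive current $T$ of bidimension $(p,p)$, we write
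$\sigma_T=T\wedge\omega^p$ for its trace measure and $\|T\|=\sigma_T(X)$
for its mass.

When $p=1$ there is always a directed positive $dd^c$-closed current of
mass $1$ (see \cite{BS} and \cite{Si}), and the ergodic theory of $\F$ is
built on these currents. They are described by averages on the leaves (see
\cite{DNS}), and for a generic foliation of $\Pp^2$ there is only one of
them (see \cite{FS2}). When $p\geq2$ this starting point is lost.
Forn\ae ss, Sibony and Wold observed in \cite{FSW} that a product of two
foliations by curves need not direct any positive $dd^c$-closed current of
bidimension $(2,2)$. For this reason, Dinh and Sibony ask in
\cite[Problem 10.1]{DS} which notion should be used instead.

We say that a directed positive current $T$ of bidimension $(p,p)$ is
{\bf $\omega$-harmonic} if
$$dd^c(T\wedge\omega^{p-1})=0 \quad\mbox{on } X.$$
For $p=1$ this is the usual notion. When $E$ is empty, it means that
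$\sigma_T$ is a harmonic measure in the sense of Garnett \cite{Ga}, whose
work gives existence and an ergodic theorem in that case. In the presence
of singularities the leaves are in general not complete, and averages on
them could concentrate on $E$. These are the two points that we have to
control.

For $x\in X$, let $F_x\subset T_xX$ be the common kernel of the conormal
forms at $x$. We say that an analytic set $A\subset X$ is {\bf small} if
every irreducible analytic set $Z\subset A$ has a point $x$ with
$$\dim (T_xZ\cap F_x)<p.$$
Here $T_xZ$ is the Zariski tangent space. Every analytic set of dimension
less than $p$ is small. We will meet small sets of larger dimension too.

A finite positive measure $m$ on $X^\circ$ defines a directed positive
current $[m]$ on $X$, with trace measure $m$, by
$$\langle [m],\Psi\rangle=\int \frac{\Psi|_{F_x}}{\omega^p|_{F_x}}\,dm(x).$$
For $x\in X^\circ$, let $P_t(x,\cdot)$ be the law at time $t$ of the
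Brownian motion of the leaf through $x$, for the metric $\omega$. We will
see that it is a probability measure for all $x$ and $t$. Our averages are
$$T_{x,R}=\left[\frac1R\int_0^R P_t(x,\cdot)\,dt\right].$$

\begin{theorem}\label{ergodic}
With no assumption on the singularities of $\F$, we have:

(i) For every $x\in X^\circ$, each cluster value of $T_{x,R}$ as
$R\to+\infty$ is an $\omega$-harmonic current of mass $1$.

(ii) If $T$ is extremal among the $\omega$-harmonic currents of mass $1$,
then either $T$ is carried by $E$, or $T$ has no mass on $E$ and
$T_{x,R}\to T$ for $\sigma_T$-almost every $x$.

(iii) An $\omega$-harmonic current has no mass on a small analytic set.
\end{theorem}

So, when $E$ is small, there exist $\omega$-harmonic currents of mass $1$,
they all live on $X^\circ$, and the extremal ones describe the distribution
of the leaves. This notion also behaves well for products:

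\begin{theorem}\label{product}
For $j=1,2$, let $\F_j$ be a foliation on $(X_j,\omega_j)$ with a small
singular set and a unique $\omega_j$-harmonic current $T_j$ of mass $1$.
Then the singular set of $\F_1\times\F_2$ is small, and
$T=[\sigma_{T_1}\otimes\sigma_{T_2}]$ is its unique
$(\omega_1+\omega_2)$-harmonic current of mass $1$. Moreover
$T_{x,R}\to T$ for every regular point $x$.
\end{theorem}

By \cite{FS2}, a foliation of $\Pp^2$ with only hyperbolic singularities
and no invariant algebraic curve satisfies this hypothesis. Hence every
finite product of such foliations is uniquely ergodic in our sense.

These two theorems are our answer to the problem of Dinh and Sibony. The
answer has a limit: when $E$ is not small, we do not exclude that all the
$\omega$-harmonic currents are carried by $E$. Besides, the notion depends
on $\omega$. The currents which are $\omega$-harmonic for every K\"ahler
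form are exactly the $dd^c$-closed ones (see Remark \ref{allmetrics}), and
the next result shows that their existence is a strong condition.

Let $T$ be a directed positive $dd^c$-closed current of bidimension
$(p,p)$. In a flow box we have $T=\int h_t\,[B_t]\,d\mu(t)$, where $h_t$ is
a positive pluriharmonic function on the plaque $B_t$. On $X^\circ$ we put
$$\tau=\frac{\partial h_t}{h_t},\qquad
\Theta=i\tau\wedge\overline\tau\wedge T .$$
For $p=1$, $\Theta$ is a measure which has been studied for a long time
(see \cite{FS1}). In higher dimension it turns out to be closed:

\begin{theorem}\label{closed}
Suppose that $X$ is projective and that $p\geq2$. There is a constant $C$
such that, for every directed positive $dd^c$-closed current $T$ of
bidimension $(p,p)$,
$$\int_{X^\circ}\Theta\wedge\omega^{p-1}\leq C\,\|T\|.$$
The extension of $\Theta$ by zero is a directed {\bf closed} positive
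current of bidimension $(p-1,p-1)$ on $X$. If $\Theta=0$ and $T$ has no
mass on $E$, then $T$ is closed.
\end{theorem}

Again the singularities are arbitrary. The mass is bounded by taking the
logarithm of a leafwise Poincar\'e metric as a potential. For foliations by
curves with isolated singularities this idea is used by Chen \cite{Ch}, who
traces it to work of Brunella and Nguy\^en. We combine it with theorems of
Il'yashenko and Yamaguchi, applied to auxiliary foliations by curves on
affine open sets.

We give two consequences. The first one extends the observation of
\cite{FSW} from products to all projective manifolds, and in particular to
$\Pp^n$.

\begin{theorem}\label{none}
Let $X$ be a projective manifold of dimension $n$ and let
$2\leq p\leq n-2$. There is a foliation of dimension $p$ on $X$ which
directs no non-zero positive $dd^c$-closed current of bidimension $(p,p)$.
When $X=\Pp^n$, it can be chosen with a small singular set.
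\end{theorem}

\begin{theorem}\label{support}
Let $\F$ be a foliation of dimension $p\geq2$ on $\Pp^n$. The support of a
non-zero directed positive $dd^c$-closed current of bidimension $(p,p)$
meets the singular set of $\F$.
\end{theorem}

For $p=1$, the question whether this last statement holds is the problem of
minimal sets of \cite{CLS}.

The article has three parts. Theorems \ref{ergodic} and \ref{product} are
proved in the first, and Theorem \ref{closed} in the second. The third
deals with projective space and contains the proofs of Theorems \ref{none}
and \ref{support}.

\section{\bf Proof of Theorems \ref{ergodic} and \ref{product}}

Consider a flow box with coordinates $(z,t)\in\Cc^p\times\Cc^{n-p}$, in
which the plaques are given by $t=\mbox{constant}$. A directed positive
current $T$ of bidimension $(p,p)$ is annihilated by the $dt_j$ and by
their conjugates. So it is the product of a positive measure and of
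$\bigwedge_j i\,dt_j\wedge d\overline t_j$. In particular $T$ coincides on
$X^\circ$ with $[\sigma_T|_{X^\circ}]$.

We define an operator $\Delta$ on $X^\circ$ by
$$p\; dd^cu\wedge\omega^{p-1}=(\Delta u)\,\omega^p\quad\mbox{along the leaves}.$$
The leaves being K\"ahler, $\Delta$ is a positive constant times their
Laplace--Beltrami operator. We normalize the Brownian motion so that its
generator is $\Delta$. If $u\in C^\infty(X)$ then $\Delta u$ is bounded,
and
\begin{equation}\label{eq1}
\langle [m]\wedge\omega^{p-1},dd^cu\rangle=\frac1p\int\Delta u\,dm .
\end{equation}

\subsection{{\bf Mass on analytic sets}}

We start with point (iii) of Theorem \ref{ergodic}.

\begin{lemma}\label{tangent}
Let $S$ be a positive $dd^c$-closed current of bidimension $(1,1)$ and let
$g$ be a holomorphic function on an open set $W$. The measure
$S\wedge i\,dg\wedge d\overline g$ has no mass on $\{g=0\}$.
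\end{lemma}

\begin{proof}
Take $\theta\in C_c^\infty(\Rr)$ with $\theta(s)=s$ near $0$, and put
$u_\epsilon=\epsilon^2\theta(|g|^2/\epsilon^2)$. When $\epsilon\to0$, both
$u_\epsilon$ and $du_\epsilon$ tend to $0$ locally uniformly. The forms
$dd^cu_\epsilon$ are locally uniformly bounded and converge at each point
to ${\bf 1}_{\{g=0\}}\,i\,dg\wedge d\overline g$. For
$\chi\in C_c^\infty(W)$, dominated convergence gives
$$0=\langle S,dd^c(\chi u_\epsilon)\rangle\longrightarrow
\int_{\{g=0\}}\chi\,S\wedge i\,dg\wedge d\overline g .$$
\end{proof}

Let $T$ be $\omega$-harmonic. We write $T=\xi\,\sigma_T$, where $\xi(x)$ is
a positive $(p,p)$-vector with $\langle\xi(x),\omega^p\rangle=1$. On the
space of $(1,0)$-forms at $x$ we consider the non-negative hermitian form
$$Q_x(\alpha)=\langle\xi(x),i\alpha\wedge\overline\alpha\wedge\omega^{p-1}\rangle .$$
Its rank is at least $p$. To see this, take a basis $(\alpha_j)$ which
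diagonalizes $Q_x$ and such that
$\omega=\sum i\alpha_j\wedge\overline\alpha_j$. For $|I|=p$ the numbers
$c_I=\langle\xi(x),\bigwedge_{j\in I}i\alpha_j\wedge\overline\alpha_j\rangle$
are non-negative and one of them is positive. Since
$Q_x(\alpha_j)=(p-1)!\sum_{I\ni j}c_I$, at least $p$ eigenvalues are
positive.

Now let $Z$ be an irreducible analytic set. We apply Lemma \ref{tangent} to
$S=T\wedge\omega^{p-1}$ and to local generators of the ideal of $Z$. For
$\sigma_T$-almost every $x\in Z$, their differentials at $x$ are in the
kernel of $Q_x$. The same is true for local generators of the sheaf of
conormal forms, because $T$ is directed. All these forms span the
annihilator of $T_xZ\cap F_x$. Therefore
$$\dim(T_xZ\cap F_x)\geq\operatorname{rank}Q_x\geq p$$
for $\sigma_T$-almost every $x\in Z$.

The points of $Z$ where $\dim(T_xZ\cap F_x)\geq p$ form an analytic set
$Z'$, and we have just shown that $\sigma_T(Z\setminus Z')=0$. If $Z$ lies
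in a small set then $Z'\neq Z$. By induction on the dimension we get
$\sigma_T(Z)=0$, which proves (iii).

\subsection{{\bf The Brownian motion}}

Embed $X$ isometrically in a Euclidean space, and let $V_1,\dots,V_N$ be
the leafwise gradients of the coordinate functions. They are smooth vector
fields on $X^\circ$, and $\Delta$ is a constant multiple of $\sum V_j^2$.
So $\Delta$ generates a unique diffusion $(Y_t)$ on $X^\circ$, defined
until it leaves every compact subset of $X^\circ$ (see
\cite[Chapter V]{IW}). As the $V_j$ are tangent to $\F$, it stays in the
leaf of its starting point, where it is the Brownian motion.

\begin{lemma}\label{lifetime}
For every starting point $x\in X^\circ$, the lifetime of $(Y_t)$ is almost
surely infinite.
\end{lemma}

\begin{proof}
This is Khasminskii's test. There is a function $\psi\leq0$, smooth on
$X^\circ$ and tending to $-\infty$ along $E$, such that
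$dd^c\psi\geq-A\omega$ for some constant $A$ (see \cite[Lemma 2.1]{DP}).
Thus $\Delta\psi\geq-pA$. For $k>-\psi(x)$, let $\zeta_k$ be the exit time
from $\{\psi>-k\}$, a relatively compact subset of $X^\circ$. Dynkin's
formula gives
$$k\,{\bf P}_x(\zeta_k\leq t)\leq
{\bf E}_x\big(-\psi(Y_{\min(t,\zeta_k)})\big)\leq-\psi(x)+pAt .$$
It remains to let $k$ go to infinity.
\end{proof}

We write $P_tu(x)={\bf E}_x\,u(Y_t)$. For $u\in C^\infty(X)$, the functions
$u$ and $\Delta u$ are bounded, so Dynkin's formula and Lemma
\ref{lifetime} give
\begin{equation}\label{eq2}
P_Ru(x)-u(x)=\int_0^RP_t(\Delta u)(x)\,dt .
\end{equation}
The currents $T_{x,R}$ are directed, positive and of mass $1$, and these
properties pass to the limit. By (\ref{eq1}) and (\ref{eq2}),
$$\big|\langle T_{x,R}\wedge\omega^{p-1},dd^cu\rangle\big|
\leq\frac{2\|u\|_\infty}{pR}.$$
This proves (i).

\begin{lemma}\label{invariant}
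For a finite positive measure $m$ on $X^\circ$, the following are
equivalent:

(a) the current $[m]$ is $\omega$-harmonic;

(b) $\int\Delta u\,dm=0$ for all $u\in C_c^\infty(X^\circ)$;

(c) $m$ is invariant under the semigroup $(P_t)$.
\end{lemma}

\begin{proof}
By (\ref{eq1}), (a) implies (b). If (c) holds, we integrate (\ref{eq2})
against $m$ and find $\int\Delta u\,dm=0$ for all $u\in C^\infty(X)$. This
is (a).

For the remaining implication we may suppose that $m$ is a probability. The
operator $\Delta$ is defined on the dense subalgebra $C_c^\infty(X^\circ)$
of $C_0(X^\circ)$ and satisfies the positive maximum principle. In this
situation Echeverr\'ia's theorem (see
\cite[Chapter 4, Theorem 9.17]{EK}) says that (b) gives a stationary
solution of the martingale problem for $\Delta$ with marginal law $m$. The
coefficients are smooth and there is no explosion, so the solution with
initial law $m$ is unique. It is therefore $(Y_t)$, and (c) follows.
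\end{proof}

We can now prove (ii). Let $T$ be $\omega$-harmonic and put
$m=\sigma_T|_{X^\circ}$. This measure satisfies (b), so $[m]$ is
$\omega$-harmonic. The same then holds for ${\bf 1}_ET=T-[m]$. If $T$ is
extremal of mass $1$, one of these two currents is zero.

Suppose that $T=[m]$. By Lemma \ref{invariant}, $m$ is an extremal
invariant probability of $(P_t)$, so the associated stationary process is
ergodic. Birkhoff's theorem and dominated convergence show that for each
bounded Borel function $u$,
\begin{equation}\label{eq3}
\frac1R\int_0^RP_tu(x)\,dt\longrightarrow\int u\,dm
\quad\mbox{for $m$-almost every } x .
\end{equation}
We apply this to $u(x)=\Psi|_{F_x}/\omega^p|_{F_x}$, where $\Psi$ runs
through a countable dense family of continuous $(p,p)$-forms. We get
$T_{x,R}\to T$ almost everywhere, and Theorem \ref{ergodic} is proved.

\subsection{{\bf Products}}

Let $p_j$ be the dimension of $\F_j$ and $E_j$ its singular set. The
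singular set of the product is $E=(E_1\times X_2)\cup(X_1\times E_2)$. Take
an irreducible analytic set $Z\subset E$, for example in $E_1\times X_2$,
and call $Z_1$, $Z_2$ its projections. At a point $x=(x_1,x_2)$ of $Z$ we
have
$$T_xZ\cap F_x\subset(T_{x_1}Z_1\cap F_{x_1})\oplus(T_{x_2}Z_2\cap F_{x_2}).$$
For generic $x$, the first summand has dimension less than $p_1$. The
second has dimension at most $p_2$, since either $x_2$ is a regular point
or $Z_2\subset E_2$. So $E$ is small.

Let $P^1_t$ and $P^2_t$ be the two semigroups, each acting on its own
variable. They commute and $P_t=P^1_tP^2_t$. By Theorem \ref{ergodic}, an
extremal $(\omega_1+\omega_2)$-harmonic current of mass $1$ has the form
$[m]$, and $m$ satisfies (\ref{eq3}).

Fix $s>0$ and put $m'=mP^1_s$. This probability is invariant under $(P_t)$.
We claim that it is absolutely continuous with respect to $m$. If $m(A)=0$,
then $P_1(x,A)=0$ for $m$-almost every $x$. The heat kernel of a leaf is
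positive, so for these $x$ the set $A$ has zero volume in the leaf through
$x$. The kernel of $P^1_{1+s}P^2_1$ has a density with respect to this
volume. As $m'=mP^1_{1+s}P^2_1$, we get $m'(A)=0$.

We may therefore integrate (\ref{eq3}) against $m'$, and this gives $m'=m$.
So $m$ is invariant under $(P^1_s)$. For each Borel set
$A_2\subset X_2^\circ$, the measure $m(\,\cdot\times A_2)$ is then invariant
under $(P^1_s)$. By Lemma \ref{invariant} and the hypothesis, it is a
multiple of $\sigma_{T_1}$. Hence $m=\sigma_{T_1}\otimes m_2$, where $m_2$
is the second marginal of $m$. This marginal is invariant under $(P^2_t)$,
so $m_2=\sigma_{T_2}$.

The $(\omega_1+\omega_2)$-harmonic currents of mass $1$ form a non-empty
compact convex set, and we have shown that it has only one extremal point.
It is thus reduced to this point. The last assertion of Theorem
\ref{product} follows from Theorem \ref{ergodic} (i).

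\begin{remark}\label{allmetrics}
A directed positive $dd^c$-closed current of bidimension $(p,p)$ is
$\omega$-harmonic for every K\"ahler form $\omega$. Conversely, suppose
that $T$ has this last property. We use the forms
$\omega+\sum\epsilon_j\,dd^cu_j$ with small $\epsilon_j$ and find
$dd^cT\wedge dd^cu_1\wedge\dots\wedge dd^cu_{p-1}=0$ for all real smooth
functions $u_j$. Near a given point we can take $u_j=|\ell_j|^2$, with
$\ell_j$ linear in local coordinates. The corresponding products span the
constant $(p-1,p-1)$-forms, so $dd^cT=0$.
\end{remark}

\section{\bf Proof of Theorem \ref{closed}}

Changing $\omega$ only changes the constant $C$. So we suppose that
$X\subset\Pp^N$ and that $\omega$ is the restriction of the Fubini--Study
form $dd^c\log\|Z\|^2$.

We first recall the local structure of $T$ (compare \cite{DNS} for $p=1$).
Take a relatively compact flow box $B\times\Sigma$ in $X^\circ$, where $B$
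is a ball. There $T$ is a finite positive measure $\nu$ times
$\bigwedge_j i\,dt_j\wedge d\overline t_j$, and $dd^cT=0$ means that
$\partial^2\nu/\partial z_a\partial\overline z_b=0$ for all $a,b$. We
disintegrate $\nu$ over its projection $\mu$ on $\Sigma$, and test these
equations on a countable family of functions of $z$ multiplied by arbitrary
functions of $t$. We find that almost every conditional measure is
pluriharmonic. Hence
$$T=\int h_t\,[B\times\{t\}]\,d\mu(t),$$
with $h_t$ pluriharmonic and positive. The pair $(h_t,\mu)$ is unique up to
replacing it by $(c(t)h_t,\mu/c(t))$ with $c>0$. So $\tau$ is well defined
$\sigma_T$-almost everywhere on $X^\circ$.

Cover $X^\circ$ by countably many flow boxes. By this uniqueness, the
changes of transverse coordinates preserve null sets, and the functions $h$
of two overlapping plaques are locally proportional outside a null set of
plaques. The saturation of these countably many null sets is still null.
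Consequently, for $\sigma_T$-almost every $x\in X^\circ$, the germ of $h$
at $x$ extends to a positive pluriharmonic function on the universal cover
of the leaf.

\subsection{{\bf The bound in one direction}}

\begin{lemma}\label{direction}
Let $s$ be a non-zero section of $\mathcal{O}_X(e)$, $e\geq1$, such that
$U=X\setminus\{s=0\}$ is contained in $X^\circ$. Let $v$ be an algebraic
vector field on $U$, tangent to $\F$ and without zeros. There is a constant
$C$, independent of $T$, such that
$$\int_U\frac{|\tau(v)|^2}{|v|^2}\,d\sigma_T\leq C\,\|T\| .$$
\end{lemma}

\begin{proof}
The manifold $U$ is affine, so each orbit of $v$ is covered by the disc or
by $\Cc$. We give it the Poincar\'e metric of curvature $-1$ in the first
case and the zero metric in the second. Let $\varphi=\log\|v\|_P$ be the
logarithm of the norm of $v$ for this metric.

If $h$ is a positive harmonic function on the unit disc, then
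$|\partial h/\partial z|(0)\leq h(0)$. On $\Cc$ such a function is
constant. By the extension property above, we obtain
\begin{equation}\label{eq4}
|\tau(v)|^2\leq\tfrac14e^{2\varphi}\quad\mbox{$\sigma_T$-almost everywhere on }U .
\end{equation}
On a hyperbolic orbit, in a coordinate $z_1$ such that
$v=\partial/\partial z_1$, the function $\varphi$ is smooth and
\begin{equation}\label{eq5}
\frac{\partial^2\varphi}{\partial z_1\partial\overline z_1}=\tfrac14e^{2\varphi}.
\end{equation}

We use the following result: for a non-singular foliation by curves on a
connected Stein manifold, generated by a vector field $v$, the function
$\log\|v\|_P$ is plurisubharmonic or identically $-\infty$. Indeed, by a
theorem of Il'yashenko, the universal covers of the leaves through a
transverse polydisc form a Stein manifold. By a theorem of Yamaguchi, the
fibrewise Poincar\'e metric of such a Stein fibration has plurisubharmonic
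variation (see \cite[Theorems 2.3 and 2.1]{Br2}). If
$\varphi\equiv-\infty$, the lemma follows from (\ref{eq4}). So we suppose
that $\varphi$ is plurisubharmonic on $U$.

Next we bound $\varphi$ from above. Embed $U$ as a closed algebraic
submanifold of some $\Cc^M$, with coordinates $w$. Then $v$ is the
restriction of a polynomial vector field, of degree $d$ say. The solution
starting from $w\in U$ exists, and stays in $U$, on a disc of complex times
of radius $c(1+|w|)^{-d}$, with $c>0$ independent of $w$. The Schwarz lemma
gives $\varphi\leq d\log(1+|w|)+O(1)$. Each coordinate $w_j$ is bounded by
a constant times a negative power of $\|s\|$. Therefore, for $l$ large
enough,
$$\Phi=\varphi+l\log\|s\|^2$$
is bounded from above on $U$. Put $A=le$. On $U$ we have
$dd^c\Phi+A\omega=dd^c\varphi\geq0$, so $\Phi$ extends to an
$A\omega$-plurisubharmonic function on $X$.

On a compact K\"ahler manifold, such a function is the decreasing limit of
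smooth functions $\Phi_k$ with $\beta_k=dd^c\Phi_k+A\omega\geq0$
(Demailly's regularization, see \cite[Theorem 1]{BK}). Since $dd^cT=0$ on
$X$,
$$\int_XT\wedge\omega^{p-1}\wedge\beta_k=A\,\|T\| .$$
On $U$, the measure $p\,T\wedge\omega^{p-1}\wedge\beta_k$ is $\sigma_T$
times the trace of $\beta_k$ along the leaves. Seeing $\beta_k$ as a
non-negative hermitian form, we deduce
\begin{equation}\label{eq6}
\int_U\frac{\beta_k(v,v)}{|v|^2}\,d\sigma_T\leq pA\,\|T\| .
\end{equation}

It remains to pass to the limit. On $U$ we have $\beta_k=dd^c\varphi_k$,
where the functions $\varphi_k=\Phi_k-l\log\|s\|^2$ decrease to $\varphi$
at every point. Take a flow box of $\F$ in $U$ in which
$v=\partial/\partial z_1$, and a test function $\chi\geq0$ in this box. By
the local structure of $T$, the measure $\chi|v|^{-2}\sigma_T$ is an
integral of measures $\rho\,d\lambda$ on discs parallel to the $z_1$-axis.
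Here $\lambda$ is the Lebesgue measure of the disc and $\rho\geq0$ is
smooth with compact support. If the disc is in a hyperbolic orbit, then
(\ref{eq5}) gives
$$\int\frac{\partial^2\varphi_k}{\partial z_1\partial\overline z_1}\,\rho\,d\lambda
=\int\varphi_k\,\frac{\partial^2\rho}{\partial z_1\partial\overline z_1}\,d\lambda
\longrightarrow\int\tfrac14e^{2\varphi}\rho\,d\lambda .$$
Otherwise $e^{2\varphi}=0$ on the disc. In both cases the integrals on the
left are non-negative. So, by Fatou's lemma,
$$\int\chi\,\frac{e^{2\varphi}}{4|v|^2}\,d\sigma_T\leq
\liminf_{k\to+\infty}\int\chi\,\frac{\beta_k(v,v)}{|v|^2}\,d\sigma_T .$$
We sum over a partition of unity of $U$. With (\ref{eq4}) and (\ref{eq6}),
this proves the lemma with $C=pA$.
\end{proof}

\subsection{{\bf End of the proof}}

The manifold $X$ is covered by the compact sets
$K_a=X\cap\{|Z_a|=\max_b|Z_b|\}$. Fix $a$, and let $z_1,\dots,z_N$ be the
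coordinates of the affine chart $\{Z_a\neq0\}$. On $K_a$ the Euclidean
metric of this chart is comparable to $\omega$, and we use it in the next
computation.

The foliation $\F$ is algebraic. So $X^\circ\cap\{Z_a\neq0\}$ is a finite
union of Zariski open sets $V$ on which $\det T\F$ has an algebraic section
$\eta$ without zeros. For $|I|=p-1$, let $v_I$ be the contraction of $\eta$
with $dz_I$. It is an algebraic vector field on $V$, tangent to $\F$. If
$\gamma$ is a linear form on $F_x$, the numbers $\gamma(v_I)$ are, up to
sign, the coordinates of the contraction of $\eta$ with $\gamma$. Thus
$$\sum_I|\gamma(v_I)|^2=|\gamma|^2\,|\eta|^2 .$$
In particular $|v_I|\leq|\eta|$, and so
$$|\gamma|^2\leq\sum_{I:\ v_I(x)\neq0}\frac{|\gamma(v_I)|^2}{|v_I|^2}.$$
Each set $\{x\in V:\ v_I(x)\neq0\}$ is a finite union of open sets $U$ as
in Lemma \ref{direction}. We take $\gamma=\tau$ and add the finitely many
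inequalities given by that lemma. We obtain
$$\int_{X^\circ}\Theta\wedge\omega^{p-1}
=\frac1p\int_{X^\circ}|\tau|^2\,d\sigma_T\leq C\,\|T\| .$$

In a flow box,
$$\Theta=\int\frac{i\,\partial h_t\wedge\overline\partial h_t}{h_t}
\wedge[B\times\{t\}]\,d\mu(t).$$
This current is positive and directed. As $h_t$ is pluriharmonic, the forms
$\partial h_t$ and $\overline\partial h_t$ are closed on the plaque. Hence
$$d\left(\frac{\partial h_t\wedge\overline\partial h_t}{h_t}\right)
=-\frac{(\partial h_t+\overline\partial h_t)\wedge\partial h_t
\wedge\overline\partial h_t}{h_t^2}=0,$$
and $\Theta$ is closed on $X^\circ$.

By the Skoda--El Mir theorem (see \cite[Chapter III, Theorem 2.3]{De}), a
closed positive current of finite mass in the complement of an analytic set
stays closed when it is extended by zero. So $\Theta$ is closed on $X$. If
$\Theta=0$, then $h_t$ is constant for almost every $t$, so $T$ is closed
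on $X^\circ$. The same extension theorem shows that ${\bf 1}_{X^\circ}T$ is
closed on $X$. Theorem \ref{closed} is proved.

\section{\bf The case of projective space}

In this part $\omega$ is the Fubini--Study form. We will use twice the
following form of Bott's vanishing argument \cite{Bo}.

\begin{lemma}\label{bott}
Let $\F$ be a foliation on $\Pp^n$ with singular set $E$. On
$\Pp^n\setminus E$, the form $\omega$ is cohomologous to a closed $2$-form
$\kappa$ which is locally of the form $\sum\beta_j\wedge\alpha_j$, with
$\alpha_j$ conormal and $\beta_j$ smooth.
\end{lemma}

\begin{proof}
The determinant of the normal bundle of $\F$ is the restriction of some
$\mathcal{O}(k)$. A generic line misses $E$, and on this line the normal
bundle is a non-zero quotient of the ample bundle $T\Pp^n$. So $k>0$.

Flow boxes give frames of this determinant whose transition functions
$J_{ab}$ are constant on the plaques. Let $(\chi_b)$ be a subordinate
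partition of unity. The forms $\sum_b\chi_b\,d\log J_{ab}$ define a
connection. Its curvature is $\sum_bd\chi_b\wedge d\log J_{ab}$, and the
forms $d\log J_{ab}$ are conormal. We take for $\kappa$ the suitable
multiple of this curvature.
\end{proof}

\subsection{{\bf Proof of Theorem \ref{support}}}

Suppose that $T\neq0$ and that its support misses $E$. We put
$S=\Theta\wedge\omega^{p-2}$ if $\Theta\neq0$, and $S=T\wedge\omega^{p-1}$
otherwise. By Theorem \ref{closed}, $S$ is a non-zero directed closed
positive current of bidimension $(1,1)$. Its support is compact in
$\Pp^n\setminus E$. Lemma \ref{bott} then gives
$\langle S,\omega\rangle=\langle S,\kappa\rangle=0$, a contradiction.

\subsection{{\bf Proof of Theorem \ref{none}}}

For each $m\geq2$ there is a foliation by curves $\G$ on $\Pp^m$ which has
finitely many singular points and directs no non-zero closed positive
current of bidimension $(1,1)$. Indeed, by \cite{LS} a generic foliation of
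degree at least $2$ has only hyperbolic singularities and no invariant
algebraic curve, and by \cite{Br1} such a foliation directs no non-zero
closed positive current.

Let $L$ be a hyperplane which misses the singular points of $\G$. We claim
that no irreducible subvariety $Y\subset L$ of positive dimension is
tangent to $\G$ at its generic point. Otherwise, take such a $Y$ of minimal
dimension $r$. It is invariant under the local flows of $\G$, and so is its
singular locus. These flows have no fixed point on $L$, so by minimality
$Y$ is smooth. On $Y$ the conormal forms span a bundle of rank $r-1$, hence
$\kappa^r|_Y=0$. This contradicts $\int_Y\kappa^r=\int_Y\omega^r>0$.

We choose such foliations $\G_1$ on $\Pp^2$ and $\G_2$ on $\Pp^{n-p}$,
without singular points on the hyperplanes at infinity. Write the points of
$\Pp^n$ as $[x_0:x:y:w]$, with $x\in\Cc^2$, $y\in\Cc^{n-p}$ and
$w\in\Cc^{p-2}$. We consider the linear projections
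$$f=[x_0:x],\qquad g=[x_0:y].$$
Let $\F$ be the foliation of $\Pp^n$ which is equal to the product
$\G_1\times\G_2\times\Cc^{p-2}$ in the chart $\{x_0=1\}$. Its dimension is
$p$. Wherever $f$ is defined, the pull-back of a conormal form of $\G_1$ is
conormal for $\F$, and the same holds for $g$ and $\G_2$. Let $\Omega$ be
the set of points of this chart such that $x$ is regular for $\G_1$ and $y$
is regular for $\G_2$.

\begin{lemma}\label{small}
The set $\Pp^n\setminus\Omega$ is small. In particular the singular set of
$\F$ is small.
\end{lemma}

\begin{proof}
Let $Z\subset\Pp^n\setminus\Omega$ be irreducible, let $z$ be a generic
point of $Z$, and put $W=T_zZ\cap F_z$.

Suppose first that $Z$ meets the chart $\{x_0=1\}$. One of the coordinates
$x$, $y$ is constant on $Z$. The other one is either constant, or a regular
point of its foliation at $z$. So the image of $W$ by $(dx,dy)$ has
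dimension at most $1$, and $\dim W\leq1+(p-2)<p$.

Suppose now that $Z\subset\{x_0=0\}$, and write $z=[0:x:y:w]$. If $x$ does
not vanish identically on $Z$, then $df(W)$ is tangent both to $\G_1$ and
to the closure of $f(Z)$. This closure lies in the hyperplane at infinity,
so $df(W)=0$ by the claim above. If $x$ vanishes identically on $Z$, then
$W$ is tangent to $\{x_0=0,\ x=0\}$. The same alternative holds for $y$. In
all cases $W$ is tangent to the linear space
$$\{[0:x':y':w']:\ x'\in\Cc x,\ y'\in\Cc y\},$$
whose dimension is at most $p-1$.
\end{proof}

\begin{lemma}\label{vertical}
Let $S$ be a closed positive current of bidimension $(1,1)$ on $\Pp^n$,
directed by $\F$ and without mass outside $\Omega$. Then
$S\wedge f^*\omega=S\wedge g^*\omega=0$ on $\Omega$.
\end{lemma}

\begin{proof}
We treat $f$, the case of $g$ being identical. Let $I$ be the centre of the
projection $f$. The smooth positive forms
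$$\omega_\epsilon=dd^c\log\big(|x_0|^2+|x|^2+\epsilon|y|^2+\epsilon|w|^2\big)$$
are cohomologous to $\omega$ and converge to $f^*\omega$ outside $I$. By
Fatou's lemma, $S\wedge f^*\omega$ has finite mass on $\Pp^n\setminus I$.

Let $\Gamma\subset\Pp^n\times\Pp^2$ be the closure of the graph of $f$,
that is, the blow-up of $I$. We have just seen that the lift of $S$ to the
complement of the exceptional divisor has finite mass. By the Skoda--El Mir
theorem, its extension by zero is closed on $\Gamma$. Its direct image in
$\Pp^2$ is closed, positive and directed by $\G_1$, so it is zero. But the
mass of this direct image is $\int_\Omega S\wedge f^*\omega$.
\end{proof}

Let $T$ be a positive $dd^c$-closed current of bidimension $(p,p)$ directed
by $\F$. It is $\omega$-harmonic, so by Theorem \ref{ergodic} (iii) and
Lemma \ref{small} it has no mass outside $\Omega$. By Theorem \ref{closed}
we can apply Lemma \ref{vertical} to $S=\Theta\wedge\omega^{p-2}$.

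On the set where $\tau\neq0$, the measure $S\wedge f^*\omega$ is equal, up
to a positive constant, to
$$|\tau|^2\,\big\|df|_{\ker\tau}\big\|^2\,\sigma_T,$$
and likewise for $g$. So at almost every point of this set, the
$(p-1)$-dimensional space $\ker\tau$ is contained in $\ker df\cap\ker dg$.
On $\Omega$ this intersection has dimension $p-2$. Hence $\tau=0$ almost
everywhere, and $T$ is closed by Theorem \ref{closed}.

We apply Lemma \ref{vertical} again, now to $S=T\wedge\omega^{p-1}$. As
$df$ vanishes on no tangent space of $\F$ in $\Omega$, we find $T=0$. This
proves Theorem \ref{none} for $\Pp^n$.

Finally, let $X$ be any projective manifold of dimension $n$. We choose a
finite surjective morphism $\pi:X\to\Pp^n$ and consider the foliation
$\pi^*\F$. Let $T$ be a positive $dd^c$-closed current of bidimension
$(p,p)$ directed by it. If $\alpha$ is conormal for $\F$, then
$\pi_*T\wedge\alpha=\pi_*(T\wedge\pi^*\alpha)=0$. So $\pi_*T$ is directed,
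positive and $dd^c$-closed, and therefore zero. The bundle
$\pi^*\mathcal{O}(1)$ is ample, so $\pi^*\omega=\omega'+dd^cu$ with
$\omega'$ K\"ahler and $u$ smooth. Since $dd^cT=0$,
$$\int_XT\wedge\omega'^{\,p}=\int_XT\wedge\pi^*\omega^p
=\int_{\Pp^n}\pi_*T\wedge\omega^p=0 .$$
Thus $T=0$.

\end{document}
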